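# FALSE ALARM PROBABILITY OF THE LIKELIHOOD PERIODOGRAM IN THE PRESENCE OF ALIASING

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The significance of the highest peak of a Lomb-Scargle or likelihood spectrum is usually assessed through the Davies-Baluev bound. This bound counts a noise peak and its aliases as separate false alarms, so it loses accuracy when nearly regular data are scanned beyond the Nyquist frequency. This work derives a finite-sample bound, valid for every sampling, that discounts the aliases. It also derives an asymptotically exact false alarm formula for strongly aliased samplings, with a two-sided error estimate uniform over the scanned set of frequencies. For nearly regular sampling the formula is elementary: the band above the Nyquist frequency counts with weight $\mathrm{erf}(\pi s\sqrt z)$, where $z$ is the peak height and $s$ is the rms timing jitter in units of the sampling step. In this case the new bound is asymptotically exact, while the Davies-Baluev bound can be too large by an unbounded factor. The Super-Kamiokande I scan serves as an example, and the longer demonstrations are given in the appendices.

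## 1. Introduction

In an analysis of the Super-Kamiokande I data, Ranucci [1] sought an analytical "false alarm" formula for the likelihood spectrum, to replace Monte Carlo assessments. The formula obtained there is derived for a signal of known shape, and so does not depend on the scanned band. It was cross-checked against the Lomb-Scargle formula [2], with a number of independent frequencies assumed to grow in proportion to the band, even above the Nyquist frequency.

The standard analytical tool is now the upcrossing bound of Davies [3], adapted to periodograms by Baluev [4] and used, for example, in a recent analysis of the Super-Kamiokande data [5]. It is accurate when aliasing is weak. Under strong aliasing it overestimates the false alarm probability [4,6]. Süveges et al. [6] noted that no theory relates the distribution of the maximum to the alias peaks of the spectral window, and fitted such relations to simulations.

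The purpose of this work is to supply that relation. Section 2 gives a bound for arbitrary sampling (Theorem 1). Section 3 determines the false alarm probability itself (Theorem 2). Section 4 reduces it to a closed form for nearly regular sampling, and shows that the new bound attains it asymptotically (Theorem 3).

The remaining sections apply the formula to the scan of [1] and compare it with earlier work.

## 2. A false alarm bound valid for every sampling

As in [1], under the null hypothesis the datum at time $t_k$ is $F+\sigma_k\xi_k$, $k=1,\dots,N$. Here $F$ and $\sigma_k$ are known, the $\xi_k$ are independent standard normal variables, and the $t_k$ are not all equal. Let $p_k\propto\sigma_k^{-2}$ be weights of sum 1, and let $\bar t$ and $\sigma_t^2$ be the weighted mean and variance of the times.

Let $P_f$ be the orthogonal projector on the subspace $V(f)\subset\mathbb R^N$ spanned by $(\sqrt{p_k}\cos2\pi ft_k)_k$ and $(\sqrt{p_k}\sin2\pi ft_k)_k$. The log-likelihood ratio, maximized over amplitude and phase, is

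$$S(f)=\tfrac12|P_f\xi|^2=S(-f), \qquad (1)$$

which is exactly the weighted Lomb-Scargle periodogram. For a scanned set $B$ we put

$$P_{fa}=\Pr\Big\{\sup_{f\in B}S(f)>z\Big\},\qquad r=\sqrt{2z}. \qquad (2)$$

In this section $B=[0,f_{max}]$. The space $V(f)$ is a plane except at isolated frequencies. We continue the plane analytically through them, which leaves (2) unchanged.

For a unit vector $e\in V(f)$ let $v=(dP_f/df)e$, a vector orthogonal to $V(f)$. Angular brackets denote the uniform average over such $e$. The Davies bound reads

$$P_{fa}\le e^{-z}+\sqrt{z/\pi}\,e^{-z}\int_0^{f_{max}}\langle|v|\rangle\,df. \qquad (3)$$

With $|v|\simeq2\pi\sigma_t$, the last term becomes Baluev's expression $\sqrt z\,T_{eff}f_{max}e^{-z}$, where $T_{eff}=\sqrt{4\pi}\,\sigma_t$.

The improvement comes from folding the spectrum at a frequency $f_s>0$ before counting the crossings. In practice $f_s$ is the sampling frequency, but any value is allowed. Put

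$$Z=\{f:\ |f|<f_{max},\ f\in(0,f_s/2]+f_s\mathbb Z\}.$$

For each $(f,e)$ choose, measurably, unit vectors $a_\pm\in V(f\pm f_s)$. Let $W$ have the Rayleigh density $We^{-W^2/2}$. Let $Y$ be an independent standard normal vector in the orthogonal complement of $V(f)$ and $v$. For $v\neq0$ define

$$\Theta(f,e)=\Pr\{\zeta\cdot a_+\le r,\ \zeta\cdot a_-\le r\},\qquad \zeta=re+W\frac{v}{|v|}+Y. \qquad (4)$$

The condition on $a_\pm$ is dropped when $|f\pm f_s|\ge f_{max}$. Given $W$, (4) is a bivariate normal probability, so $\Theta$ is obtained by quadrature.

**Theorem 1.** *For all times and weights, all $f_s>0$ and all $z>0$,*

$$P_{fa}\le\Big(2+\frac{f_{max}}{f_s}\Big)e^{-z}+\sqrt{z/\pi}\,e^{-z}\int_Z\langle|v|\,\Theta\rangle\,df. \qquad (5)$$

Apart from finitely many points, $f\mapsto|f|$ maps $Z$ one-to-one onto $[0,f_{max}]$. Hence the integral in (5) is the Davies integral with an extra factor $\Theta\le1$.

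*Proof.* The first term bounds the probability that $S\ge z$ at $f_{max}$, or at some multiple of $f_s$ in $[0,f_{max}]$. Suppose that this does not happen, but that a false alarm occurs.

For $0\le\alpha\le f_s/2$ consider the frequencies $\alpha+mf_s$, $m\in\mathbb Z$, lying in $[-f_{max},f_{max}]$. Up to sign they exhaust the band. Let $\alpha^*$ be the infimum of the $\alpha$ for which $S>z$ at one of them. By continuity $S(f^*)\ge z$ at some $f^*=\alpha^*+mf_s$ in the band. Our supposition gives $\alpha^*>0$ and $|f^*|<f_{max}$, so $f^*\in Z$.

Letting $\alpha$ increase to $\alpha^*$, we get $S(f^*)=z$ and $S'(f^*)\ge0$. We also get $S(f^*\pm f_s)\le z$ whenever $|f^*\pm f_s|<f_{max}$, which implies $\xi\cdot a_\pm\le r$. It is therefore enough to compute the mean number of crossings with these properties.

The pairs $(f,\xi)$ with $S(f)=z$ are parametrized by $\xi=re+y$, with $e$ a unit vector of $V(f)$ and $y\perp V(f)$. At such a point $S'(f)=r\,y\cdot v$.

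The Jacobian of $(f,e,y)\mapsto\xi$ is $r|y\cdot v|$. Indeed, varying $y$ spans $V(f)^\perp$. Rotating $e$ moves $\xi$ at speed $r$ along the direction of $V(f)$ orthogonal to $e$. Varying $f$ gives $\xi$ the velocity component $-y\cdot v$ along $e$.

By Sard's theorem, crossings with $S'=0$ have probability zero. By the change of variables formula, the required mean number is

$$\int_Z re^{-z}\Big\langle \mathrm E\big[(y\cdot v)_+\,\mathbf 1\{(re+y)\cdot a_\pm\le r\}\big]\Big\rangle\,df,$$

with $y$ standard normal in $V(f)^\perp$. The weight $(y\cdot v)_+$ has mean $|v|/\sqrt{2\pi}$, and it turns the component of $y$ along $v$ into the variable $W$. This gives (5). ∎

The proof uses only an analytic family of planes with $V(-f)=V(f)$. It therefore also covers a floating baseline, and correlated Gaussian noise of known covariance.

## 3. The effective number of independent frequencies

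To determine $P_{fa}$ from both sides, we embed the frequency axis in a space where aliases are close to each other. A *decomposition* of the sampling consists of vectors $u_k,b\in\mathbb R^D$ and a discrete subgroup $\Lambda\subset\mathbb R^D$ such that

$$t_k=\bar t+b\cdot u_k,\qquad\sum_kp_ku_k=0,\qquad\sum_kp_ku_ku_k^T=I, \qquad (6)$$

and $\ell\cdot(u_k-u_j)\in2\pi\mathbb Z$ for all $\ell\in\Lambda$ and all $j,k$.

The alias-free case is $D=1$, $\Lambda=\{0\}$. Each integer label carried by the observations, such as a bin, night or season number, adds one coordinate to $u_k$ and one generator to $\Lambda$. Section 4 shows the construction.

Define the extended spectral window

$$\psi(h)=\sum_kp_ke^{ih\cdot u_k},\qquad\|h\|=\mathrm{dist}(h,\Lambda). \qquad (7)$$

Then $|\psi|$ is $\Lambda$-periodic, and $|\psi(2\pi fb)|$ is the modulus of the ordinary window. Strong aliases occur where the line $2\pi fb$ passes near $\Lambda$.

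For any nonempty $B\subset[0,f_{max}]$ let $B^*=\{\pm2\pi fb+\ell:\ f\in B,\ \ell\in\Lambda\}$. Let $\mathcal F$ be a fundamental domain of the maps $x\mapsto\pm x+\ell$, and put

$$M=\Big(\frac z\pi\Big)^{D/2}\int_{\mathcal F}\exp\big[-z\,\mathrm{dist}(x,B^*)^2\big]\,dx. \qquad (8)$$

**Theorem 2.** *Suppose that, for some $K\ge1$:*

*(i) $\sum_kp_k|u_k|^4\le K$;*

*(ii) $|\psi(h)|\le\max\{(1+\|h\|^2)^{-1/K},\,z^{-D-3}\}$ for every $h$ within distance 1 of the segment $\{2\pi fb:|f|\le2f_{max}\}$;*

*(iii) $Me^{-z}\le K$.*

*There is a constant $C$, depending only on $K$ and $D$, such that for $z\ge C$*

$$\Big|P_{fa}-\big(1-e^{-Me^{-z}}\big)\Big|\le Ce^{-z}\Big[M\Big(\frac{\log z}{z}\Big)^{1/3}+z^C\Big]. \qquad (9)$$

The demonstration is in Appendix A. The relative error is $O\big((\log z/z)^{1/3}+z^C/M\big)$. At a fixed significance level $M$ is of order $e^z$, so the second term is negligible.

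Condition (ii) requires the window to decay only away from $\Lambda$. The ordinary window may have arbitrarily many alias peaks, of height arbitrarily close to 1. The set $B$ may be a band, a union of bands or a grid of any step.

## 4. Specialization to nearly regular sampling

Attach an integer $n_k$ to each observation, for instance its bin number. Gaps and repetitions are allowed. Perform the weighted linear regression

$$n_k=\bar n+f_s(t_k-\bar t)+j_k,\qquad s^2=\sum_kp_kj_k^2. \qquad (10)$$

The slope $f_s$ is the effective sampling frequency, $f_N=f_s/2$ is the Nyquist frequency, and $s$ is the rms jitter in units of the sampling step. We assume $f_s>0$ and $s>0$. A decomposition with $D=2$ is

$$u_k=\Big(\frac{t_k-\bar t}{\sigma_t},\frac{j_k}{s}\Big),\qquad b=(\sigma_t,0),\qquad\Lambda=\mathbb Z\ell,\quad\ell=2\pi(f_s\sigma_t,s),$$

since $\ell\cdot u_k=2\pi(n_k-\bar n)$.

For $B=[0,f_{max}]$ with $f_{max}\ge f_N$, the integral (8) satisfies $M_0\le M\le M_0+1$, where

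$$\boxed{M_0=\sqrt z\,T_{eff}\,\big[f_N+\theta\,(f_{max}-f_N)\big],\qquad\theta=\mathrm{erf}(\pi s\sqrt z).} \qquad (11)$$

To see this, take for $\mathcal F$ the strip of abscissas $x_1=2\pi\sigma_t\alpha$, $0\le\alpha\le f_N$. The set $B^*$ consists of horizontal segments. At abscissa $x_1$ it has one point at height $-2\pi sm$ for each $m$ with $|\alpha+mf_s|\le f_{max}$. These $m$ are $J(\alpha)\ge1$ consecutive integers, and $\int_0^{f_N}J\,d\alpha=f_{max}$.

If distances are measured vertically, the integral over $x_2$ is $\sqrt{\pi/z}\,[1+(J-1)\theta]$, and integration over $x_1$ gives $M_0$. The true distance is smaller only when the nearest point of $B^*$ is the end of a segment. These ends are the images of the single frequency $f_{max}$, for which (8) is at most 1.

The conditions of Theorem 2 hold for the usual model of jitter. Take equal weights, $n_k=k$ and $t_k=k\Delta+\sigma\chi_k$, with $0<\sigma\le\Delta$ and the $\chi_k$ independent standardized normal or uniform variables. Let $N,z\to\infty$ with $z=O(\log N)$, and let $f_{max}\Delta$ be at most a power of $N$. The following statements hold with probability tending to 1.

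- The $u_k$ differ from $(\sqrt{12}\,k/N,\chi_k)$ by a translation and a nearly orthogonal map, and (i) holds.
- In the latter coordinates the mean of $\psi$ is a Dirichlet kernel times the characteristic function of $\chi_k$. Its modulus is at most $(1+c\|h\|^2)^{-1/2}$.
- Hoeffding's inequality on a grid of mesh $1/N$ bounds the fluctuation of $\psi$, uniformly, by $O(\sqrt{\log N/N})=o(z^{-5})$.

The last two facts give (ii), for large $K$, when $\|h\|$ exceeds a small constant. For smaller $\|h\|$ it follows from Taylor's formula and (i). Thus (9) and (11) apply uniformly in the size of the jitter, at all levels satisfying (iii).

The bound (5) reproduces (11). If $e$ is proportional to $(\sqrt{p_k}\cos(2\pi ft_k-\varphi))_k$, choose

$$a_\pm\propto\big(\sqrt{p_k}\cos(2\pi ft_k-\varphi\mp2\pi j_k)\big)_k, \qquad (12)$$

which lies in $V(f\pm f_s)$ by (10). Where this prescription degenerates, any choice will do.

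**Theorem 3.** *Assume (i) and (ii) with $K$ fixed, and $f_{max}\ge f_N$. Let $z\to\infty$, $Me^{-z}\to0$ and $z^C(1+f_{max}/f_s)/(\sigma_tf_s)\to0$, with $C=C(K)$ large enough. Then the ratio of the bound (5) to $P_{fa}$ tends to 1. The ratio of the Davies bound (3) to $P_{fa}$ is asymptotic to*

$$\frac{f_{max}}{f_N+\theta(f_{max}-f_N)}. \qquad (13)$$

The demonstration is in Appendix B. In the jitter model the theorem allows up to $N^a$ Nyquist zones for any fixed $a<1$, together with $\theta\to0$. Hence (13) is unbounded.

## 5. Application to the 5 day binned Super-Kamiokande I scan

The scan in [1] has $N=358$, $f_N\simeq36$ and $f_{max}=50$ cycles/year. Its highest peak, at 9.42 cycles/year, has $z=11.36$. Treating the bins as consecutive and equally weighted gives $T_{eff}\simeq5.09$ years, and (11) becomes

$$M\simeq617+240\,\theta,\qquad\theta\simeq\mathrm{erf}(10.6\,s).$$

The formula therefore gives a false alarm probability between 0.72% (exact aliases) and 1.0% (no aliases). The value $M=497$ adopted in [1] gives 0.6%, below this range whatever the jitter.

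The alias correction is moderate here because the scan exceeds the Nyquist frequency only slightly. At the same height, with $s=0.01$ and ten Nyquist zones, the factor (13) would be 4.8.

These figures are illustrative. They use nominal parameters rather than the actual time stamps, and the constant in (9) has not been evaluated. A guaranteed numerical limit for a given data set requires the quadrature (5).

## 6. Comparison with previous results

The closest work is [4]. It gives (3), and proposes an exponential approximation for windows with no significant peak other than the central one. Its extension to correlated noise [7] counts crossings in the same way. The methods of [6,8] account for aliasing through simulations. Theorems 1-3 treat it analytically, and give lower as well as upper estimates.

Several ingredients come from the theory of Gaussian extremes. Discarding crossings that cannot be the first is the idea of Rychlik's record method (see [9]). Comparing a point with its two neighbours is the idea of the discrete local maxima bound [10]. Theorem 1 combines them, with the neighbours taken across the aliases.

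The integral (8) is a periodic form of the Wills functional of convex geometry [11]. Azaïs and Wschebor [12] related the tail of a smooth field on a fixed irregular set to the volume of its neighbourhoods. Maxima over regular grids whose step shrinks with the level were studied in [13].

Appendix A follows the classical Pickands-Berman scheme [14]. The additional steps are the embedding (6), which turns aliasing into proximity, and estimates uniform over arbitrary sets that vary with the level.

## 7. Some consistency checks

When $s\sqrt z$ is large, $\theta\to1$ and (11) reduces to Baluev's expression. When $s\to0$ at fixed band, only the first Nyquist zone counts, as it must for evenly spaced data. For well separated frequencies (8) reduces to their number, which recovers the Lomb-Scargle formula.

There is also an intermediate regime. If $s\sqrt z\ll1$ but $\theta f_{max}\gg f_N$, then

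$$M\simeq2\sqrt\pi\,s\,z\,T_{eff}f_{max}.$$

The false alarm probability then varies as $ze^{-z}$ rather than $\sqrt z\,e^{-z}$. Neither a fixed number of independent frequencies nor a rescaled bandwidth in Baluev's formula can reproduce this dependence.

## 8. Conclusions

Aliasing can be included in the analytical assessment of periodogram peaks. The bound (5) holds for every sampling and every peak height. Under conditions that allow arbitrarily strong aliases, the false alarm probability is asymptotically $1-\exp(-Me^{-z})$, with $M$ given by (8). For nearly regular data the only new inputs are the slope and the rms residual of the regression (10).

The results assume Gaussian noise of known variance. The two-sided estimate (9) is asymptotic, and its rate is not claimed to be optimal.

## APPENDIX A – DEMONSTRATION OF THEOREM 2

The constants $c,C$ depend only on $K$ and $D$, and $z$ is large. Put

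$$\eta=z^{-D-3},\quad L=z^{K(D+3)/2},\quad\varepsilon=(\log z/z)^{1/3},\quad\delta=\sqrt\varepsilon,\quad w=K_1\sqrt{\log z/z}.$$

The constant $K_1\ge1$ is fixed in Step 6, and $w/\delta=K_1\varepsilon$. In the range of (ii), taken modulo $\Lambda$, we have $|\psi(h)|\le\eta$ whenever $\|h\|\ge L$.

For $y=(x,\varphi)\in\mathbb R^{D+1}$ and $U_k=(u_k,-1)$ define

$$g(y)=\big(\sqrt{2p_k}\cos(y\cdot U_k)\big)_k,\qquad e(y)=\frac{g(y)}{|g(y)|},\qquad X(y)=\xi\cdot e(y).$$

Then $\sqrt{2S(f)}=\max_\varphi X(2\pi fb,\varphi)$ and $\sum_kp_kU_kU_k^T=I$. Moreover

$$g(y)\cdot g(y')=\gamma(y-y')+\gamma(y+y'),\qquad\gamma(x,\varphi)=\mathrm{Re}\,[e^{-i\varphi}\psi(x)]. \qquad (A1)$$

**Step 1. Exceptional frequencies.** Call $f$ exceptional if $x=2\pi fb$ satisfies $\|2x\|<4L$. Write $x=x_0+h$, with $x_0$ the nearest point of $\Lambda/2$, so that $|h|<2L$. Modulo $\Lambda$ there are at most $2^D$ such points $x_0$. The numbers $e^{ix_0\cdot u_k}$ agree up to sign, so the plane at $x$ is the plane at $h$ with some coordinates reversed.

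For $|h|\le c$ the plane at $h$ is spanned by $(\sqrt{p_k}\cos h\cdot u_k)_k$ and $(\sqrt{p_k}\sin h\cdot u_k)_k/|h|$. By (i) these vectors are nearly orthonormal, and Lipschitz in $|h|$ and $h/|h|$. For $|h|>c$, (A1) and (ii) bound $|g|$ from below, and $g$ is Lipschitz.

Hence the unit vectors of all the exceptional planes are covered by $(CL/t)^{D+1}$ balls of radius $t$, for each $t<1$. We use Talagrand's bound [15, Theorem 2.4]: if a set of unit vectors has covering numbers at most $(H/t)^q$ for $t<1$, with $H>1$, then

$$\Pr\{\sup\xi\cdot e\ge r\}\le(CHr)^qe^{-r^2/2}\qquad(r\ge1+\sqrt q).$$

The exceptional frequencies thus contribute at most $z^Ce^{-z}$ to $P_{fa}$. They contribute at most $C(L\sqrt z)^D$ to $M$. Both are absorbed by the last term of (9), so we remove these frequencies from $B$. If none remains, the proof is complete.

**Step 2. Geometry.** Let $\Lambda'$ be the group of vectors $h=(\ell,\varphi)$ with $\ell\in\Lambda$ and $h\cdot U_k\in2\pi\mathbb Z$ for all $k$. The field $X$ is invariant under the maps $y\mapsto\pm y+h$. Let $Q$ be the quotient space, and let $A\subset Q$ be the set of scanned frequencies with all their phases.

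By (i), $|\psi(x)|<1$ for $0<|x|<c$, so nonzero vectors of $\Lambda'$ have length at least $c$. By Step 1, points of $A$ are far from their mirror images. Hence balls of a fixed small radius centred on $A$ are Euclidean.

*(a) If $y,y'$ are within $C\delta$ of a point $y_0$ of $A$, then*

$$|e(y)-e(y')|^2=|y-y'|^2\,(1+O(\varepsilon)). \qquad (A2)$$

On the unit ball around $2y_0$ we have $|\gamma|\le\eta$, and the third derivatives of $\gamma$ are bounded. Finite differences of step $\eta^{1/3}$ show that its first and second derivatives are $O(\eta^{1/3})$ near $2y_0$. With $h=y-y'$,

$$|g(y)-g(y')|^2=\sum_k4p_k\sin^2\frac{h\cdot U_k}{2}\,\big[1-\cos((y+y')\cdot U_k)\big]=|h|^2+(h\cdot\nabla)^2\gamma(y+y')+O(|h|^4).$$

Now (A2) follows from $|g(y)|^2=1+\gamma(2y)$ and the identity $|g-g'|^2=|g||g'||e-e'|^2+(|g|-|g'|)^2$.

*(b) The correlation $\rho$ of $X$ between two points of $A$ at distance $d$ in $Q$ satisfies*

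$$\rho\le1-cw^2\ \text{ if }d\ge2w,\qquad|\rho|\le3\eta\ \text{ if }d\ge L+\pi, \qquad (A3)$$

*with $c$ independent of $K_1$.*

If $d\ge L+\pi$, both $\|x\pm x'\|$ are at least $L$, and (A1) gives the second claim.

In general $\|x+x'\|+\|x-x'\|\ge\|2x\|\ge4L$, so one term of (A1) is at most $\eta$. The other is $\gamma(h,\varphi)$, with $(h,\varphi)$ at distance at least $2w$ from $\Lambda'$. If $\|h\|\ge w$, (ii) bounds it by $1-cw^2$. Otherwise we translate by $\Lambda'$ so that $|h|<w\le|\varphi|\le\pi$. Since $|\mathrm{Im}\,\psi(h)|\le|h|^2/2$,

$$\gamma(h,\varphi)\le(\cos\varphi)_++|\varphi|w^2/2\le1-w^2/(2\pi^2).$$

The first claim follows, because $\eta=o(w^2)$.

**Step 3. The integral.** For $E\subset A$ let $d_E$ be the distance to $E$, and put

$$I_z(E)=\int_Qe^{-zd_E^2},\qquad\lambda(E)=\frac{e^{-z}}{2\pi}\Big(\frac z\pi\Big)^{D/2}I_z(E).$$

The function $\lambda$ is monotone and subadditive. Since $\mathcal F\times[0,2\pi)$ is a fundamental domain for $Q$, we have $\lambda(A)=Me^{-z}$.

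Clearly $I_z$ decreases with $z$. On the other hand,

$$z^{(D+1)/2}I_z(E)\ \text{ is nondecreasing in }z. \qquad (A4)$$

For finite $E$ this quantity is a sum of integrals $\int_{\sqrt zV}e^{-|h|^2}dh$. Here $V$ is the Voronoi cell of a point of $E$ among all the lifts of $E$, translated to the origin. Each $V$ is convex and contains 0, so $\sqrt zV$ increases with $z$. General $E$ follow by monotone convergence.

Applying (A4) to $z/2$ and $z$ gives

$$\int_{d_E\ge t}e^{-zd_E^2}\le Ce^{-zt^2/2}I_z(E). \qquad (A5)$$

Both statements also hold for bounded sets in $\mathbb R^{D+1}$.

Finally, for $t\le z^{-1/2}$, integration over disjoint balls of radius $t/2$ shows that

$$\text{a $t$-separated subset of $E$ has at most }Ct^{-D-1}I_z(E)\text{ points}. \qquad (A6)$$

**Step 4. Small sets.** Write $P(E)=\Pr\{\sup_EX>r\}$. We show that

$$P(E)=(1+O(\varepsilon))\,\lambda(E)\qquad\text{if }E\subset A,\ \mathrm{diam}\,E\le4\delta. \qquad (A7)$$

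Lift $E$ to $\mathbb R^{D+1}$ and translate it so that it contains 0. By (A5) this changes $I_z(E)$ by a relative amount $O(e^{-cz})$. Dilate the set by $\kappa=1\pm C\varepsilon$, and map it to the unit sphere of $\mathbb R^{D+2}$ by the exponential map. On the ball of radius $10\delta$, this map distorts distances and volumes by a factor $1+O(\varepsilon)$.

Slepian's inequality [14] states that, at equal variances, larger increments give a stochastically larger maximum. By (A2), $P(E)$ therefore lies between the two values of $\Pr\{\sup\xi'\cdot a>r\}$ obtained for the two signs in $\kappa$. Here $a$ ranges over the image set and $\xi'$ is standard normal in $\mathbb R^{D+2}$.

Let $d$ be the geodesic distance to the image set. In polar coordinates this probability is

$$(2\pi)^{-D/2-1}\int_{d<\pi/2}\int_{r/\cos d}^\infty t^{D+1}e^{-t^2/2}dt=\big(1+O(z^{-1})\big)\frac{e^{-z}}{2\pi}\Big(\frac z\pi\Big)^{D/2}\int_{d<\pi/2}\frac{e^{-z\tan^2d}}{\cos^Dd},$$

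the outer integrals being over the sphere.

The region $d\ge\delta$ contributes $O(e^{-z\delta^2/2})$ to the last integral. This is negligible, since $I_z(E)\ge cz^{-(D+1)/2}$. On $d<\delta$ the integrand, read in the chart, is $(1+O(\varepsilon))\exp[-z(1+O(\varepsilon))d_{\kappa E}^2]$. We also have $I_z(\kappa E)=\kappa^{D+1}I_{\kappa^2z}(E)$. By (A4) and (A5) the integral is thus $(1+O(\varepsilon))I_z(E)$, which proves (A7).

Covering an arbitrary $E\subset A$ by balls of radius $z^{-1/2}$, we get from (A6) and (A7)

$$P(E)\le C\lambda(E). \qquad (A8)$$

**Step 5. Partition.** We use balls of random radius, as in [16]. Let $q_1,q_2,\dots$ be a maximal $\delta$-separated subset of $A$. For $R\in[\delta,2\delta]$, let $\mathcal N_t$ be the set of $y\in Q$ with $|\mathrm{dist}(y,q_i)-R|<t$ for some $i$.

Each $y$ is within $3\delta$ of at most $C$ centres. It therefore belongs to $\mathcal N_{2w}$ only for a fraction $Cw/\delta$ of the values of $R$. Hence we can fix $R$ so that

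$$\int_{\mathcal N_{2w}}e^{-zd_A^2}\le C\varepsilon I_z(A).$$

Put $A_0=A\cap\mathcal N_w$. Assign every other point $y\in A$ to $A_i$, where $i$ is the first index with $\mathrm{dist}(y,q_i)<R$. The sets $A_i$, $i\ge1$, have diameter at most $4\delta$ and mutual distances at least $2w$.

The $w$-neighbourhood of $A_0$ lies in $\mathcal N_{2w}$, so (A5) gives $\lambda(A_0)\le C\varepsilon\lambda(A)$. The open $w$-neighbourhoods of the other $A_i$ are disjoint. Using (A5) for the upper bound and subadditivity for the lower bound,

$$\sum_{i\ge1}\lambda(A_i)=(1+O(\varepsilon))\,\lambda(A). \qquad (A9)$$

Let $A_i'$ be a maximal $z^{-1}$-separated subset of $A_i$, and let $A'=\bigcup_{i\ge1}A_i'$. Then $zd_{A_i'}^2\le(z+\sqrt z)d_{A_i}^2+2z^{-1/2}$, so (A4) gives $\lambda(A_i')=(1+O(\varepsilon))\lambda(A_i)$. By (A7)-(A9),

$$0\le P(A)-P(A')\le P(A_0)+\sum_{i\ge1}\big[P(A_i)-P(A_i')\big]\le C\varepsilon\lambda(A). \qquad (A10)$$

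By (A6), $A'$ has at most $Cz^{D/2+1}e^z\lambda(A)$ points.

**Step 6. Independence of the pieces.** We use the normal comparison argument [14, Section 4.2]. For standard normal variables, the derivative of $\Pr\{\text{all}\le r\}$ with respect to one correlation $\rho$ lies between 0 and $e^{-2z/(1+\rho)}/(2\pi\sqrt{1-\rho^2})$. Switch off linearly the correlations between different sets $A_i'$, treating singular covariances by approximation. This gives

$$\Big|1-P(A')-\prod_{i\ge1}\big(1-P(A_i')\big)\Big|\le\sum|\rho|\,e^{-2z/(1+\rho_+)},$$

where the sum runs over pairs of points in different pieces.

Each point has at most $C(Lz)^{D+1}$ partners within distance $L+\pi$. By (A3), each such pair contributes at most $e^{-z}z^{-cK_1^2/2}$. We fix $K_1$ so large that these pairs contribute at most $\lambda(A)/z$ in total.

Each remaining pair contributes at most $C\eta e^{-2z}$. Their total is at most $Cz^{D+2}\eta\,\lambda(A)^2$, which is at most $C\lambda(A)/z$ by (iii).

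Finally, $P(A_i')\le z^Ce^{-z}$ for each $i$, and $\sum_iP(A_i')=(1+O(\varepsilon))\lambda(A)$. The product therefore equals $e^{-\lambda(A)}+O(\varepsilon\lambda(A))$. Together with (A10) and Step 1, this proves (9). ∎

## APPENDIX B – DEMONSTRATION OF THEOREM 3

**Exceptional frequencies.** They lie in at most $C(1+f_{max}/f_s)$ intervals of length $CL/\sigma_t$, around the multiples of $f_N$. In the notation of Step 1, $|v|\le C\sigma_t$ where $|h|>c$. Where $|h|\le c$, $|v|$ is at most $C$ times the sum of the speeds of $|h|$ and $h/|h|$.

A straight line subtends an angle of at most $\pi$, so each interval contributes at most $CL$ to $\int\langle|v|\rangle df$. Since $M\ge\sqrt{\pi z}\,\sigma_tf_s$, these intervals and the first term of (5) contribute $o(Me^{-z})$.

**The other frequencies.** Write $e=e(y)$. By (A2), the partial derivatives of $e(y)$ are orthonormal up to $o(1)$. Hence $|v|=2\pi\sigma_t(1+o(1))$. The vector $e_2=\partial e/\partial x_2$ is exactly orthogonal to $e$. Up to $o(1)$, it is a unit vector orthogonal to $V(f)$ and to $v/|v|$.

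Put $d=2\pi s$, so that $\theta=\mathrm{erf}(rd/\sqrt8)$. If $d>\delta$, then $\theta\to1$ and the estimate $\Theta\le1$ suffices.

Suppose $d\le\delta$. The vectors (12) are the values of $e(y)$ with $x_2$ shifted by $\mp d$. By (i) and (A2),

$$a_\pm=e\mp d\,e_2+d^2q_\pm,\qquad|q_\pm|\le C,\qquad e\cdot q_\pm=-\tfrac12+o(1).$$

Write $Y\cdot e_2=-\beta G$, with $G$ standard normal and $\beta\to1$. Then $\zeta\cdot e_2=-\beta G+\mu W$, with $\mu\to0$. Regression on $G$ gives $(\zeta-re)\cdot q_\pm=c_\pm G+R_\pm$. Here $(W,R_+,R_-)$ is independent of $G$, and $|c_\pm|+\mathrm E|R_\pm|\le C$. The two conditions in (4) become

$$\frac{\mu W-rd(\frac12+o(1))+dR_-}{\beta-dc_-}\le G\le\frac{\mu W+rd(\frac12+o(1))-dR_+}{\beta+dc_+}. \qquad (B1)$$

The length of this interval is at most $rd(1+o(1))+Cd(W+|R_+|+|R_-|)$, whose mean is $rd(1+o(1))$. An interval of length $l$ has standard normal measure at most $\mathrm{erf}(l/\sqrt8)$, a concave function of $l\ge0$. By Jensen's inequality, $\Theta\le(1+o(1))\theta$.

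If only one condition is present, (B1) gives $\Theta\le(1+\theta)/2+o(1)$.

**Summation.** Fix $\alpha\in(0,f_N)$. If $J(\alpha)\ge2$, two of the frequencies $\alpha+mf_s$ in the band have one neighbour, and the others have two. If $J(\alpha)=1$, then $\Theta=1$. In both cases the sum of $\langle\Theta\rangle$ over the non-exceptional ones is at most $(1+o(1))[1+(J-1)\theta]$.

Integrating over $\alpha$ as in Section 4, the right side of (5) is at most $(1+o(1))Me^{-z}$. By Theorem 1 it is at least $P_{fa}$, which equals $(1+o(1))Me^{-z}$ by Theorem 2. This proves the first claim.

The same estimates of $|v|$ show that the right side of (3) is $(1+o(1))\sqrt z\,T_{eff}f_{max}e^{-z}$, which gives (13). ∎
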